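\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}

{\theoremstyle{definition}\newtheorem{defn}{Definition}}
\newtheorem{theorem}{Theorem}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{openproblem}{Problem}
\renewcommand{\theopenproblem}{\Alph{openproblem}}
\newcommand{\stp}{\ensuremath{\Sigma^p_2}}
\newcommand{\ptwop}{\ensuremath{\Pi^p_2}}
\newcommand{\ptp}{\ensuremath{\Pi^p_3}}
\newcommand{\Gh}{\ensuremath{\mathcal{G}_h}}

\title{Star and biclique coloring and choosability\\ of $K_4$-free graphs without short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a star (biclique) coloring of a graph, every maximal induced star (complete bipartite subgraph) receives at least two colors. Groshaus, Soulignac and Terlisky proved that the associated $k$-coloring and $k$-choosability problems are \stp-complete and \ptp-complete, respectively, on $\{C_4,K_{k+2}\}$-free graphs. We prove the same, for every $k\ge2$, on $K_4$-free graphs with no twins and no holes up to any prescribed length. We also determine exactly how much more can be forbidden. On a class defined by excluding $C_4$, $K_4$ and finitely many other induced subgraphs, $k$-coloring is \stp-complete for every $k\ge2$ if the class contains all the $K_4$-free chordal graphs. Otherwise a bounded number of colors always suffices. An analogous dichotomy, with a different boundary, holds for choosability. Finally, we classify the problems left open for triangle-free, diamond-free and chordal graphs. Together, these results answer all seven questions of Groshaus, Soulignac and Terlisky.

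\smallskip\noindent{\bf Keywords:} star coloring, biclique coloring, choosability, polynomial hierarchy, forbidden induced subgraphs.
\end{abstract}

\section{Introduction}

A biclique is a vertex set that induces a complete bipartite graph with at least one edge, and a star is a biclique with a side of size one. A star (biclique) coloring gives at least two colors to every maximal star (biclique). These notions are modeled on clique colorings, for which Marx~\cite{Marx} proved that $k$-coloring is \stp-complete and $k$-choosability is \ptp-complete. They are unrelated to the proper colorings without bicolored $P_4$'s that are also called star colorings.

Groshaus, Soulignac and Terlisky~\cite{GST} obtained the same two completeness results for stars and bicliques, for every $k\ge2$, on $\{C_4,K_{k+2}\}$-free graphs. Their gadgets rest on sets of $k$ twins, which must receive $k$ different colors, so the clique number of their instances grows with $k$. At the other end, they showed that $K_3$-free graphs are star $2$-choosable. Their article closes with seven open problems, which we number as in its arXiv version. Problems 2, 3 and 4 ask what happens without large sets of twins, large cliques and short holes. The others concern chordal, $K_3$-free and diamond-free graphs.

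Mac\^edo Filho, Dantas, Machado and de Figueiredo~\cite{MDMF} showed that checking a given biclique coloring is coNP-complete on $\{C_4,K_4\}$-free graphs. Efficient biclique coloring algorithms are known for powers of paths and cycles~\cite{MDMF} and for unichord-free graphs~\cite{MMF}. We know of no earlier solution to any of the seven problems.

In Section~\ref{sec:hard} we prove that both completeness results hold, for every $k\geq 2$ and every $h$, on twin-free $K_4$-free graphs with no hole of length at most $h$ (Theorem~\ref{thm:main}). In Section~\ref{sec:dichotomy} we show that this is best possible: Theorem~\ref{thm:dichotomy} identifies the finite families of graphs that can be forbidden, besides $C_4$ and $K_4$, without making the problems trivial for large $k$. Sections~\ref{sec:triangle}, \ref{sec:diamond} and~\ref{sec:chordal} treat triangle-free, diamond-free and chordal graphs. Table~\ref{tab} lists the complexities.

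\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|c|c|c|}
\hline
Graph class & Version & $k$-coloring & $k$-choosability & Problem in \cite{GST}\\
\hline
twin-free, $\{K_4,C_4,\dots,C_h\}$-free & both & \stp-complete & \ptp-complete & 2, 3, 4\\
$K_3$-free; diamond-free & biclique & \stp-complete & \ptp-complete & 5, 6\\
bipartite & biclique & trivial & \ptp-complete & \\
diamond-free & star & NP-complete \cite{GST} & \ptwop-complete & 7\\
chordal & both & NP-complete & \ptwop-complete & 1\\
chordal $K_{k+2}$-free & both & linear & linear & 1\\
\hline
\end{tabular}
\caption{Complexity for every fixed $k\ge2$ and $h\ge4$.}\label{tab}
\end{table}

The plan of the reductions, with switchers and forcers, follows \cite{GST,Marx}. From~\cite{GST} we also take the use of leaves and the cycles that encode variables. The main new difficulty is to control $k$ colors without large cliques. For this we use amalgamation in the style of Descartes~\cite{Des} and Ne\v{s}et\v{r}il and R\"odl~\cite{NR}, interleaved with a step that keeps the relevant stars maximal. Extracting a gadget from a barely uncolorable structure is a classical idea; see \cite{BEL,EHK}.

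\section{Preliminaries}

Graphs are finite and simple, and $[k]=\{1,\dots,k\}$. The \emph{link} of a vertex $v$ is the graph $G[N(v)]$. We call $v$ \emph{dominated} if its link has a universal vertex. Two vertices are \emph{twins} if they have the same closed neighborhood. The \emph{cone} over $F$ is obtained by adding to $F$ a universal vertex, its \emph{apex}. A \emph{hole} is an induced cycle of length at least $4$, and a graph without holes is \emph{chordal}. Forbidden subgraphs are always induced.

Given $f\colon V(G)\to\mathbb N$, an \emph{$f$-assignment} $L$ gives each vertex $v$ a list $L(v)\subseteq\mathbb N$ of size $f(v)$. An \emph{$L$-coloring} takes the color of each vertex from its list. A graph is \emph{star $k$-choosable} if it has a star $L$-coloring for every $k$-assignment $L$, and likewise for bicliques. In a $C_4$-free graph every biclique is a star, so the two versions coincide. The $k$-coloring problems belong to \stp{} and the $k$-choosability problems to \ptp, because maximal stars and bicliques can be recognized in polynomial time and at most $k|V(G)|$ colors matter.

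A coloring $\rho$ \emph{exposes} a non-isolated vertex $v$ if the link of $v$ has a maximal independent set all of whose vertices have color $\rho(v)$. The center of a monochromatic maximal star is exposed. A maximal independent set meets every closed neighborhood, which gives the following.

\begin{observation}\label{obs:shield}
If $w\in N(v)$ and no vertex of $N[w]\cap N(v)$ has color $\rho(v)$, then $v$ is not exposed.
\end{observation}

Fix $k\ge2$ and $h\ge4$. A cycle is \emph{short} if its length is at most $h$, and \Gh{} is the class of $K_4$-free graphs without short holes. This class contains the cone over any graph without short cycles. It is closed under gluing two graphs along an edge, since a clique cutset separates no hole and no clique.

An \emph{apex set} of $G$ is an independent set $A$ such that every triangle meets $A$ and every edge of $G-A$ lies in at most one triangle of $G$. A graph with an apex set is $K_4$-free, and its induced subgraphs have apex sets too.

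It is convenient to treat three coloring rules at once.

\begin{defn}[system]
A \emph{system} is a graph with a family of \emph{critical} sets, of one of the following kinds.
\begin{itemize}
\item In a \emph{vertex system}, the critical sets are the edges.
\item In a \emph{star system}, some non-isolated vertices are declared \emph{active}. The critical sets are the sets $\{v\}\cup I$, where $v$ is active and $I$ is a maximal independent set of its link.
\item In a \emph{biclique system}, the graph is $K_3$-free. The critical sets are the maximal bicliques with at least two vertices on each side.
\end{itemize}
In every kind, the vertices that are not active are \emph{free}. A coloring is \emph{good} if no critical set is monochromatic. A system is \emph{$f$-choosable} if it has a good $L$-coloring for every $f$-assignment $L$. A star system is \emph{plain} if its active vertices form an apex set.
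\end{defn}

\begin{lemma}\label{lem:leaves}
Let $G$ be a system without isolated vertices. Obtain $G^+$ by attaching a new leaf to each free vertex, and let $L$ be a $k$-assignment of $G^+$.
\begin{enumerate}[(i)]
\item If $G$ is a star system with no dominated active vertex, then $G^+$ has no twins, and it has a star $L$-coloring if and only if $G$ has a good $L$-coloring.
\item If $G$ is a biclique system, then $G^+$ has a biclique $L$-coloring if and only if $G$ has a good $L$-coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), a critical set has at least three vertices and hence a unique center, so it is a maximal star of $G^+$. Every other maximal star has no active center, so it contains a new leaf together with its neighbor. In (ii), the critical sets are maximal bicliques of $G^+$. Every other maximal biclique is a closed neighborhood, so again it contains a new leaf and its neighbor. Both equivalences follow, since a leaf can always be colored differently from its neighbor. Finally, twins are adjacent and dominated, whereas in (i) only the new leaves are dominated.
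\end{proof}

A graph is an \emph{amalgam} of some subgraphs, its \emph{pieces}, if it is their edge-disjoint union and each short cycle lies in one piece. For an amalgam of systems of the same kind, we also require that only free vertices be shared. An amalgam of amalgams is an amalgam of all their pieces. Identifying two vertices at distance greater than $h$ creates no short cycle and no repeated edge. So we get an amalgam when two disjoint graphs are glued at one vertex, or at two vertices whose distance in one of the graphs exceeds $h$.

\begin{observation}\label{obs:amalgam}
In an amalgam, every complete subgraph, diamond, short hole, and complete bipartite subgraph with at least two vertices on each side lies in one piece. Consequently, amalgams preserve plainness and membership in \Gh, and the critical sets of an amalgam of systems are those of its pieces.
\end{observation}

Indeed, any two edges of such a subgraph are joined by a sequence of short cycles in which consecutive cycles share an edge.

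Erd\H{o}s and Hajnal~\cite{EH} proved that for every $r\ge2$ there is an $r$-uniform hypergraph that has a monochromatic hyperedge under every $k$-coloring and whose incidence graph has no cycle of length at most $2h$. We may take it connected. Let $J$ be a graph and let $U\subseteq V(J)$ with $|U|=r$. To \emph{multiply $J$ along $U$} is to take a copy of $J$ for each hyperedge and to identify its copy of $U$ with that hyperedge, by any bijection. Whenever at most $k$ colors are used on the union of the copies of $U$, one of these copies is monochromatic.

\begin{lemma}\label{lem:multiply}
Multiply $J$ along $U$ by starting from disjoint copies and identifying two vertices at a time. Then each step identifies vertices at distance greater than $h$. In particular, every graph in the process is an amalgam of the copies of $J$.
\end{lemma}

\begin{proof}
At a given stage, let $B$ be the bipartite graph that joins each copy of $J$ to the vertices of its copy of $U$. The remaining identifications map $B$ to the incidence graph of the hypergraph, injectively on edges. Suppose that two vertices still to be identified are joined by a path of length at most $h$. Cut this path wherever it passes from one copy to another. This yields a walk in $B$, and hence a path in $B$, of length at most $2h$ between the two vertices. Its image in the incidence graph is a closed trail of length at most $2h$, a contradiction.
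\end{proof}

\section{Complexity on $K_4$-free graphs without short holes}\label{sec:hard}

We first build the gadgets. Switchers and forcers prescribe the colors of free vertices, locks prescribe the colors of active vertices, and wires carry constraints over long distances. The size of a lock is linear in the degree of the locked vertex. The other gadgets depend only on $k$ and $h$.

\subsection{Rainbow graphs and switchers}

\begin{defn}[rainbow graph]
A \emph{$j$-rainbow graph} is a graph whose vertices have labels in $[j]$, so that each label is used at least twice and appears exactly once in every closed neighborhood.
\end{defn}

In a rainbow graph each label class is a maximal independent set, and no vertex is universal. These graphs will play the role of the cliques in~\cite{GST}.

\begin{lemma}
For every $j\ge1$ there is a $j$-rainbow graph $F_j$ without short cycles.
\end{lemma}

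\begin{proof}
For $j=1$, take two isolated vertices. Otherwise let $B$ be a $\binom j2$-regular bipartite graph without short cycles, such as the bipartite double cover of a regular graph of large girth~\cite{ES}. Split $E(B)$ into perfect matchings indexed by the $2$-subsets of $[j]$. On $V(B)\times[j]$, join $(x,a)$ to $(y,b)$ when $xy$ belongs to the matching indexed by $\{a,b\}$. Labeling by the second coordinate gives a rainbow graph. Consecutive edges of one of its cycles come from different matchings. So the cycle projects to a closed walk of $B$ without backtracking, and is not short.
\end{proof}

\begin{defn}[switcher]
A \emph{switcher} is a connected system with two free vertices $a,b$ at distance greater than $h$, such that a $k$-coloring of $\{a,b\}$ extends to a good $k$-coloring if and only if $a$ and $b$ have different colors. We \emph{connect} two vertices by a switcher by identifying them with $a$ and $b$ in a new copy.
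\end{defn}

\begin{lemma}\label{lem:switcher}
Let $J$ be a connected system and $U$ a set of at least two free vertices. Suppose that $J$ has a good $k$-coloring, but none in which $U$ is monochromatic. Then some amalgam of copies of $J$ is a switcher.
\end{lemma}

\begin{proof}
Multiply $J$ along $U$ as in Lemma~\ref{lem:multiply}. The first system has a good $k$-coloring and the last has none. So some system $Q$ in the process has one while the next system, obtained by identifying $a$ and $b$, has none. By Observation~\ref{obs:amalgam}, every good $k$-coloring of $Q$ gives different colors to $a$ and $b$. Colors can be permuted within each component. Hence $a$ and $b$ lie in the same component and all pairs of different colors occur on them. This component is a switcher.
\end{proof}

With $J=K_2$ and $U=V(J)$, we get a vertex switcher without short cycles. Star switchers need more work.

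\begin{lemma}\label{lem:tower}
There is a star switcher in \Gh{} with no dominated active vertex.
\end{lemma}

\begin{proof}
We construct connected graphs $H_{k+1},H_k,\dots,H_2$ whose vertices have \emph{levels} in $[k+1]$. Write $N_i(u)$ for the set of neighbors of $u$ at level $i$. The graph $H_j$ will have the following properties.
\begin{enumerate}[(a)]
\item $H_j\in\Gh$, adjacent vertices have different levels, and every vertex of level at least $2$ has a neighbor of level $1$.
\item If $u$ has level $l\ge j$, then $u$ is not dominated, and $N_i(u)$ is a maximal independent set of its link for every $i<l$.
\item The vertices $u$ of level at least $j$ have pairwise distinct representatives $p(u)\in N_1(u)$.
\item If a $k$-coloring exposes no vertex of level at least $j$, then it uses at least $k+2-j$ colors on those vertices.
\end{enumerate}
Let $W_j$ be the cone over $F_{j-1}$, with the apex at level $j$ and every other vertex at the level given by its label. Then $H_{k+1}=W_{k+1}$ satisfies (a)--(d). For $2\le j\le k$, obtain $H_j$ in two steps. First multiply $H_{j+1}$ along its level $j$. Next, for each edge $uv$ of the resulting graph such that $u$ has level $j$ and $v$ has a lower level, glue a new copy of $W_j$ along $uv$, respecting levels.

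Both steps preserve (a), and neither changes the link of a vertex of level greater than $j$. Let $u$ have level $j$, let $i<j$, and let $v\in N(u)\setminus N_i(u)$. If the level of $v$ exceeds $j$, then (b) for $v$ gives a common neighbor of $u$ and $v$ at level $i$. If it is less than $j$, then $v$ lies in a new copy of $W_j$ with apex $u$, and this copy contains such a common neighbor. Thus $N_i(u)$ is a maximal independent set of the link of $u$.

By (a), $u$ is the apex of some new copy of $W_j$. This copy has a new vertex of level $1$, which we take as $p(u)$. The representatives of higher vertices are inherited, and they stay distinct because the multiplication identifies no vertices of level $1$. A universal vertex of the link of $u$ would lie in $N[p(u)]$, so it would be universal in a copy of $F_{j-1}$, which is impossible. This proves (b) and (c).

Consider a coloring as in (d). In some copy of $H_{j+1}$, all of level $j$ has one color $c$. By (b), a vertex of a higher level in this copy would be exposed if it had color $c$. The higher levels of the copy use at least $k+1-j$ colors by induction, so (d) follows.

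Now let $J=H_2$, let $U$ be its level $1$, and declare all other vertices active. By (d), a good $k$-coloring uses every color on active vertices. Hence, by (b), it does not make $U$ monochromatic. To obtain a good $k$-coloring, give color $i-1$ to level $i$ for $i\ge2$, and color $U$ so that each $p(u)$ differs from $u$. Observation~\ref{obs:shield} with $w=p(u)$ shows that no active vertex $u$ is exposed. Lemma~\ref{lem:switcher} now applies, and the links of active vertices in the switcher are those in $J$.
\end{proof}

\subsection{Forcers}

Given a system and a list assignment $L$, a color is \emph{admissible} for a vertex if the vertex takes it in some good $L$-coloring.

\begin{defn}[forcer]
A \emph{forcer} is a connected $k$-choosable system with a free vertex, its \emph{root}, that has exactly one admissible color under some $k$-assignment.
\end{defn}

\begin{defn}[cell]
A \emph{cell} is a system with a distinguished vertex, its \emph{center}. Its other vertices, the \emph{terminals}, are free and have labels in $[k]$. For every set $S=\{c_1,\dots,c_k\}$ of $k$ colors we require:
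\begin{enumerate}
\item[(C1)] if each terminal with label $i$ has color $c_i$, then no color of $S$ at the center gives a good coloring;
\item[(C2)] if the set of colors on the terminals is not $S$, then some color of $S$ at the center gives a good coloring.
\end{enumerate}
\end{defn}

The cone over a $k$-rainbow graph, with the apex as its center and only active vertex, is a cell. Condition (C1) holds because label classes are maximal independent sets. For (C2), suppose that each color of $S$ covers a maximal independent set of the rainbow graph. Then the $k$ vertices of each closed neighborhood in that graph have exactly the colors of $S$.

\begin{lemma}\label{lem:forcer}
For every cell $C$, some amalgam of copies of $C$ is a forcer. If $C$ is bipartite, the forcer can be chosen bipartite.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the class of amalgams of copies of $C$ and isolated terminals in which only terminals are shared. If $C$ is bipartite, keep only the bipartite members of $\mathcal K$.

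We first show that some member of $\mathcal K$ is not $k$-choosable. Let $C$ have $m$ terminals, and put $P=[(m+1)k]$. Let $Z_0$ be a disjoint union of copies of $C$, one for each $k$-assignment of $C$ with colors in $P$, equipped with that assignment. The \emph{type} of a terminal consists of its list and the terminal of $C$ that it copies. For each type in turn, multiply the current system along the set of terminals of that type. Copies inherit lists and types. The final system maps homomorphically to $C$, so it belongs to $\mathcal K$.

Color this system from its lists. Going back through the multiplications, we find a copy of $Z_0$ in which the color of a terminal depends only on its type. In this copy, for each terminal $p$ of $C$, fewer than $k$ colors of $P$ are absent from the copies of $p$, since every $k$-subset of $P$ occurs as a list. So there are $k$ colors $c_1,\dots,c_k$ that appear on copies of every terminal. For each terminal with label $i$ choose a list that yields $c_i$, and for the center choose the list $\{c_1,\dots,c_k\}$. By (C1), the coloring is not good on the copy of $C$ with these lists.

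Let $r$ be the least number of admissible colors of a terminal, over all $k$-choosable members of $\mathcal K$ and all their $k$-assignments. An isolated terminal is such a member, so $1\le r\le k$. Let $R$ attain the minimum, and call the corresponding terminal its root. If $r=1$, then the component of the root is a forcer. Suppose that $r\ge2$.

Call an assignment \emph{reduced} if terminals have lists of size $r$ and centers have lists of size $k$. By the first part, some $Z\in\mathcal K$ has a reduced assignment $M$ with no good coloring. Choose such a $Z$ with the fewest cells, and give each terminal the least color in its list. By (C2), there is a cell with center $s$ whose terminals use exactly the colors of $M(s)$. One of these terminals, $w$, has $\min M(w)=\max M(s)$. Since $r\ge2$, the color $c=\max M(w)$ is not in $M(s)$.

Delete $s$ and the edges of this cell, obtaining $Z'\in\mathcal K$. No good $M$-coloring of $Z'$ gives color $c$ to $w$, because it would extend to $Z$ by (C2). Glue a copy of $R$, by its root, at every terminal of $Z'$. The resulting system is in $\mathcal K$. It is $k$-choosable, because each copy of $R$ admits at least $r$ colors at its root and $Z'$ can be colored from every reduced assignment. On the other hand, by renaming colors we can extend $M$ to a $k$-assignment in which the copy of $R$ at each terminal $x$ admits exactly the colors $M(x)$ at $x$. Then $w$ has at most $r-1$ admissible colors, a contradiction.
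\end{proof}

\begin{lemma}\label{lem:pins}
Let $G$ be a system and $f\colon V(G)\to\{1,k\}$. Call the vertices with $f=1$ \emph{pinned}, and suppose that they are free. Use forcers and switchers of the same kind as $G$.
\begin{enumerate}[(i)]
\item Glue a forcer, by its root, at each pinned vertex. The result is $k$-choosable if and only if $G$ is $f$-choosable.
\item Let $L$ be an $f$-assignment with colors in $[k]$. Add free vertices $q_1,\dots,q_k$. Connect by switchers each two of them, and each pinned vertex $v$ with each $q_i$ such that $i\notin L(v)$. The result has a good $k$-coloring if and only if $G$ has a good $L$-coloring.
\end{enumerate}
\end{lemma}

\begin{proof}
Both systems are amalgams, so goodness can be checked piece by piece.

(i) Suppose that $G$ is $f$-choosable, and take a $k$-assignment of the new system. Choose for each pinned vertex a color that is admissible in its forcer. Color $G$ using these colors, and then color the forcers. Conversely, given an $f$-assignment of $G$, choose lists in each forcer that make the prescribed color the only admissible one at its root.

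(ii) Up to a permutation of the colors, each $q_i$ has color $i$. The remaining switchers can then be colored exactly when each pinned vertex has the color in its list.
\end{proof}

\subsection{Locks and wires}

Gluing a forcer at an active vertex would change its link in an uncontrolled way. We use the following gadget instead.

\begin{defn}[lock]
Let $s$ be an active vertex of a plain star system, and let $F$ be its link. Form a graph $Q$ from new vertices $o$ and $d_{w,i}$, for $w\in V(F)$ and $2\le i\le k$, by connecting $o$ with each $d_{w,i}$ by a vertex switcher without short cycles. Obtain $D$ by gluing a new copy of $F_k$ at every vertex of $Q$. To \emph{lock} $s$ is to add $D$ to the system with all its vertices free, to join $s$ to all of $D$, and to add the edges $wd_{w,i}$.
\end{defn}

\begin{lemma}\label{lem:lock}
Let $G\in\Gh$ be a plain star system, let $G'$ be obtained by locking $s$, and let $S$ be a set of $k$ colors.
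\begin{enumerate}[(i)]
\item $G'$ is plain and belongs to \Gh. The vertex $s$ is not dominated in $G'$, and the other active vertices keep their links.
\item For every coloring of $D$ there is $c\in S$ with this property: in any extension with $\rho(s)=c$, if $s$ is exposed in $G'$, then it is exposed in $G$.
\item For every $c\in S$ there is a coloring of $D$ with colors from $S$ with this property: in any extension with $\rho(s)\in S$, the vertex $s$ is unexposed in $G'$ if and only if $\rho(s)=c$ and $s$ is unexposed in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call the vertices of $D-V(Q)$ \emph{outer}. In the new link of $s$, the closed neighborhood of an outer vertex consists of $k$ vertices of one copy of $F_k$.

(i) The graph $D$ has no short cycle. The vertices $d_{w,i}$ are at mutual distance greater than $h$ in $D$, and each has just one neighbor in $F$. So no short cycle of $G'-s$ meets $D$. No hole through $s$ meets $D$ either, because all the neighbors of vertices of $D$ lie in $N[s]$. Every new triangle consists of $s$ and a new edge. Thus $G'$ is plain, hence $K_4$-free, and so it is in \Gh. Outer vertices in different copies of $F_k$ have disjoint closed neighborhoods in the link, so $s$ is not dominated. The last claim holds because the vertices of $F$ are free.

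(ii) For each $c\in S$, look for an independent set $I_c\subseteq V(D)$ of color $c$ that meets $N_D[y]$ for every outer vertex $y$. If there is none for some $c$, then $s$ is never exposed in $G'$ when it has color $c$, and we are done. Otherwise the $k$ disjoint sets $I_c$ together cover each $N_D[y]$. Every vertex of $Q$ has an outer neighbor, so they cover $Q$. Hence $Q$ is properly colored with the $k$ colors of $S$, and $c=\rho(o)$ appears on no $d_{w,i}$. If $I$ is a maximal independent set of the new link and has color $c$, then $I\cap V(D)$ has no neighbor in $F$. So $I\cap V(F)$ is a maximal independent set of $F$.

(iii) Write $S=\{c_1,\dots,c_k\}$ with $c_1=c$. Color $o$ with $c_1$ and each $d_{w,i}$ with $c_i$, and extend this to a proper coloring of $Q$ with colors from $S$. Color each copy of $F_k$ through a bijection from its labels to $S$ that agrees with the color of its vertex in $Q$. Now the set $D_i$ of vertices with color $c_i$ is a maximal independent set of $D$. For $i\ge2$, every vertex of $F$ has a neighbor in $D_i$, so $s$ is exposed if it has color $c_i$. No vertex of $F$ has a neighbor in $D_1$. Therefore the new link has a maximal independent set of color $c$ exactly when $F$ has one.
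\end{proof}

\begin{defn}[veto, wire]
Let $X$ be a set of one or two free vertices. For star systems, a \emph{veto} on $X$ consists of $X$ and a new active vertex adjacent to all of $X$. For biclique systems, it is a $4$-cycle formed by $X$ and $4-|X|$ new vertices, with the vertices of $X$ consecutive. A \emph{wire} with \emph{ends} $u_0$ and $u_q$, where $q=2h+1$, consists of free vertices $u_0,\dots,u_q$ and a veto on each $\{u_{i-1},u_i\}$. We set $f=1$ on the new vertices of every veto, and $f=2$ on $u_1,\dots,u_{q-1}$.
\end{defn}

The only critical set of a veto is its whole vertex set. The ends of a wire are at distance $q>h$.

\begin{lemma}\label{lem:wire}
Consider $f$-assignments of the vertices of a wire other than its ends.
\begin{enumerate}[(i)]
\item For every assignment, at most one pair $(\rho(u_0),\rho(u_q))$ fails to extend to a good coloring.
\item Every pair $(\alpha,\beta)$ fails to extend for some assignment. For the pair $(2,2)$, an assignment with colors $1$ and $2$ suffices.
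\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $c_i$ be the color of a new vertex of the $i$-th veto. If $\rho(u_0)\ne c_1$, give $u_i$ a color other than $c_{i+1}$ for $0<i<q$. The case $\rho(u_q)\ne c_q$ is symmetric.

(ii) Choose $c_1=\alpha,c_2,\dots,c_q=\beta$ with consecutive terms different. For $(2,2)$ the terms can alternate between $2$ and $1$, since $q$ is odd. Give the list $\{c_i\}$ to the new vertices of the $i$-th veto, and the list $\{c_i,c_{i+1}\}$ to $u_i$. Then $\rho(u_0)=c_1$ forces $\rho(u_i)=c_{i+1}$ for all $i<q$, and so $\rho(u_q)\ne c_q$.
\end{proof}

\subsection{Hardness of the coloring and choosability problems}\label{sec:reduction}

Let $\psi(\vec z,\vec x,\vec y)$ be a CNF formula with $m\ge1$ clauses, each having at most three literals, on distinct variables. Deciding whether
\begin{equation}\label{eq:qbf}
(\forall\vec z)(\exists\vec x)(\forall\vec y)\ \neg\psi(\vec z,\vec x,\vec y)
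\end{equation}
holds is \ptp-complete, and it is \stp-complete when $\vec z$ is empty~\cite{Sto}.

Put $\ell=2hm$, and define a graph $F$ as follows. For each variable $v$, take a cycle
\[
p^v_1,\ n^v_1,\ g^v_1,\ \dots,\ p^v_\ell,\ n^v_\ell,\ g^v_\ell,
\]
as in the clusters of~\cite{GST}. We call $p^v_i$ and $n^v_i$ \emph{literal vertices}. For the $j$-th clause, add a vertex adjacent to $p^v_{2hj}$ for each of its positive literals $v$, and to $n^v_{2hj-1}$ for each of its negative literals $\neg v$. On each cycle, the neighbors of clause vertices are at even mutual distances of at least $6h-2$. So $F$ is bipartite, has maximum degree at most $3$, and has no short cycle. For a valuation $\nu$, let $I_\nu$ consist of all $p^v_i$ with $v$ true and all $n^v_i$ with $v$ false.

\begin{lemma}\label{lem:mis}
The maximal independent sets of $F$ that contain only literal vertices are exactly the sets $I_\nu$ such that $\nu$ satisfies $\psi$.
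\end{lemma}

\begin{proof}
Such a set $I$ contains exactly one of $p^v_i$ and $n^v_i$. If it contains $p^v_i$, then it contains $p^v_{i+1}$ (indices modulo $\ell$), because $g^v_i$ needs a neighbor in $I$. Hence $I=I_\nu$ for some $\nu$. The independent set $I_\nu$ is maximal exactly when each clause vertex has a neighbor in it.
\end{proof}

\begin{defn}[core]
A \emph{core} for $\psi$ is a star or biclique system with vertex set $V(F)\cup\{s\}$, in which the vertices of $F$ are free, such that
\begin{itemize}
\item every critical set is $\{s\}\cup I$ for some maximal independent set $I$ of $F$, and
\item $\{s\}\cup I_\nu$ is critical whenever $\nu$ satisfies $\psi$.
\end{itemize}
\end{defn}

Given a core, form the amalgam $G_\psi$ by adding wires from $p^v_1$ to $n^v_1$: one wire for each $v$ in $\vec x$, and two wires for each $v$ in $\vec z$. Set $f=2$ on the ends of the wires and on the non-literal vertices of $F$. Set $f=1$ on $s$ and on the remaining literal vertices.

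\begin{lemma}\label{lem:formula}
$G_\psi$ is $f$-choosable if and only if \eqref{eq:qbf} holds. If $\vec z$ is empty, one can compute in polynomial time an $f$-assignment $M$ with colors $1$ and $2$ such that $G_\psi$ has a good $M$-coloring if and only if \eqref{eq:qbf} holds.
\end{lemma}

\begin{proof}
Suppose that \eqref{eq:qbf} holds. Take any $f$-assignment, and let $\{c\}$ be the list of $s$. For $v$ in $\vec z$, there are four ways of coloring $(p^v_1,n^v_1)$. The two wires exclude at most two of them, so we can choose one that extends to both wires and is not $(c,c)$. Declare $v$ true if $\rho(n^v_1)\ne c$. Otherwise $\rho(p^v_1)\ne c$, and we declare $v$ false.

Choose values for $\vec x$ according to \eqref{eq:qbf}. For $v$ in $\vec x$, the wire excludes at most one pair. So we can color it with $\rho(n^v_1)\ne c$ if $v$ is true, and with $\rho(p^v_1)\ne c$ if $v$ is false. Avoid $c$ on the non-literal vertices of $F$. By Lemma~\ref{lem:mis}, a monochromatic critical set of the core would be $\{s\}\cup I_\nu$, where $\nu$ satisfies $\psi$ and agrees with the chosen values of $\vec z$ and $\vec x$. No such $\nu$ exists, so the coloring is good.

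Conversely, fix values for $\vec z$ and define $M$ as follows. In the core, use the list $\{1\}$ where $f=1$ and the list $\{1,2\}$ where $f=2$. By Lemma~\ref{lem:wire}, we can let the wires of $v$ exclude
\begin{itemize}
\item $(2,2)$, if $v$ is in $\vec x$;
\item $(2,2)$ and $(2,1)$, if $v$ is a true variable of $\vec z$;
\item $(2,2)$ and $(1,2)$, if $v$ is a false variable of $\vec z$.
\end{itemize}
When $\vec z$ is empty, only the colors $1$ and $2$ are needed. Suppose that $\rho$ is a good $M$-coloring, and declare $v$ in $\vec x$ true exactly when $\rho(p^v_1)=1$. For every valuation $\nu$ extending these values of $\vec z$ and $\vec x$, the set $\{s\}\cup I_\nu$ has color $1$. It is therefore not critical, and $\nu$ does not satisfy $\psi$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $h\ge4$.
\begin{enumerate}[(i)]
\item Star $k$-coloring and biclique $k$-coloring are \stp-complete on connected twin-free $K_4$-free graphs with no hole of length at most $h$.
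\item Star $k$-choosability and biclique $k$-choosability are \ptp-complete on the same class, even for graphs that have an apex set.
\end{enumerate}
\end{theorem}

\begin{proof}
The graphs are $C_4$-free, so it suffices to consider stars. The cone over $F$, with its apex $s$ as the only active vertex, is a core. With this core, $G_\psi$ is a connected plain star system in \Gh. We transform it in four steps.

\emph{Step 1.} At each vertex with $f=2$, attach $k-2$ vetoes on that vertex alone, and change its value of $f$ to $k$. Each veto forbids at most one color, and suitable lists make it forbid any given color. Hence $f$-choosability is unchanged. An assignment with colors $1$ and $2$ becomes an equivalent assignment with colors in $[k]$: replace the lists $\{1,2\}$ by $[k]$ and let the vetoes forbid $3,\dots,k$.

\emph{Step 2.} All active vertices now have $f=1$. Lock each of them, change its value of $f$ to $k$, and set $f=1$ on the vertices of its lock. By Lemma~\ref{lem:lock}(ii), the new system is $f$-choosable if the old one is. By Lemma~\ref{lem:lock}(iii), every assignment of the old system gives an assignment of the new one that has a good coloring exactly when the old assignment does. This proves the converse. Taking $S=[k]$ keeps the colors in $[k]$ if they were there before.

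\emph{Step 3.} Now $f$ takes values in $\{1,k\}$, the pinned vertices are free, and no active vertex is dominated. For (i), apply Lemma~\ref{lem:pins}(ii) with the switcher of Lemma~\ref{lem:tower} and the assignment derived from $M$. For (ii), apply Lemma~\ref{lem:pins}(i) with the forcer that Lemma~\ref{lem:forcer} builds from the cone over $F_k$. By Observation~\ref{obs:amalgam}, the result is in \Gh{} and has no dominated active vertex. In case (ii) it is also plain.

\emph{Step 4.} Attach a leaf to each free vertex.

The construction takes polynomial time and gives a connected graph in \Gh. In case (ii), the active vertices form an apex set. By Lemmas~\ref{lem:leaves} and~\ref{lem:formula}, the graph has no twins, and it is a positive instance if and only if \eqref{eq:qbf} holds.
\end{proof}

\section{Forbidding further subgraphs}\label{sec:dichotomy}

Call a chordal graph that has an apex set a \emph{cone forest}. In the graphs of Theorem~\ref{thm:main}, every induced subgraph with at most $h$ vertices is chordal and $K_4$-free, and in part (ii) it is a cone forest. We now show that none of these subgraphs can be avoided for all $k$.

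\begin{lemma}\label{lem:common}
In a $\{C_4,K_4\}$-free graph,
\begin{enumerate}[(i)]
\item two non-adjacent vertices have at most two common neighbors, and
\item if $uv$ is an edge and $x\notin\{u,v\}$, then $N[x]$ contains at most one common neighbor of $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
The common neighbors of two non-adjacent vertices form a clique, which gives (i). The common neighbors of $u$ and $v$ form an independent set, which settles (ii) if $x$ is one of them. Otherwise we may assume that $x$ is not adjacent to $u$. Then $N(x)\cap N(u)$ is a clique and meets that independent set at most once.
\end{proof}

We use two standard facts. The vertices of a chordal graph can be ordered so that the earlier neighbors of each vertex form a clique. A graph that has an orientation with out-degrees at most $d$ is $2d$-degenerate, so it can be properly colored from any lists of size $2d+1$.

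\begin{theorem}\label{thm:chi}
Let $H$ be a $K_4$-free chordal graph with $m\geq1$ vertices. Every $\{H,C_4,K_4\}$-free graph $G$ has a star coloring with $O(m^2)$ colors.
\end{theorem}

\begin{proof}
A \emph{$2$-tree} is grown from an edge by repeatedly attaching a new vertex to both ends of an edge. We first place $H$, as an induced subgraph, in a $2$-tree $T$. Start from an auxiliary edge and insert the vertices of $H$ in the order above. A vertex with two earlier neighbors is attached to them, and a vertex with none is attached to the initial edge. If $u$ is its only earlier neighbor, first attach an auxiliary vertex $a$ to an edge at $u$, and then use the edge $ua$. Let $v_1,\dots,v_n$ be the vertices of $T$ in order of creation, so that $3\le n\le2m+2$.

Put $G_0=G$. Let $U_i$ be the set of vertices of $G_i$ that are isolated in $G_i$ or incident with an edge of $G_i$ lying in fewer than $n$ triangles of $G_i$. Put $G_{i+1}=G_i-U_i$.

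Suppose that $G_{n-2}$ has an edge, and map $v_1v_2$ to it. Let $3\le j\le n$, and assume that $T[v_1,\dots,v_{j-1}]$ has been embedded as an induced subgraph of $G_{n-j+1}$. The edge to which $v_j$ must be attached lies in at least $n$ triangles of $G_{n-j}$, which gives $n$ candidates for $v_j$. By Lemma~\ref{lem:common}(ii), each of the other $j-3$ embedded vertices rules out at most one candidate. So the embedding extends within $G_{n-j}$. In the end $G$ contains $T$, a contradiction.

Thus $U_0,\dots,U_{n-2}$ partition $V(G)$. For each $v\in U_i$ that is not isolated in $G_i$, choose a neighbor $w$ such that $B(v)=N[w]\cap N(v)\cap U_i$ has at most $n$ vertices. Color each $U_i$ with its own $2n+1$ colors, so that each such $v$ differs from all of $B(v)$. By Observation~\ref{obs:shield}, no vertex is exposed.
\end{proof}

\begin{theorem}\label{thm:ch}
Let $H$ be a cone forest with $m\geq1$ vertices. Every $\{H,C_4,K_4\}$-free graph $G$ is star $O(m^2)$-choosable.
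\end{theorem}

\begin{proof}
Consider graphs made of \emph{apexes} and \emph{base vertices}, grown from a single base vertex $r$ by two operations.
\begin{enumerate}
\item[(O1)] Add an apex whose only neighbor is a base vertex.
\item[(O2)] Add a base vertex whose only neighbors are an apex and a base vertex adjacent to that apex.
\end{enumerate}
We first place $H$, as an induced subgraph, in such a graph $T$. The members of an apex set $A$ of $H$ will be apexes, and its other vertices will be base vertices. Add an auxiliary apex $a_0$ at $r$. Then insert the vertices $v$ of $H$ in an order in which the set $K$ of earlier neighbors of $v$ is always a clique.
\begin{itemize}
\item If $v\notin A$ and $|K|=2$, apply (O2) to $K$. If $v\notin A$ and $K=\emptyset$, apply it to $a_0r$.
\item If $v\notin A$ and $K=\{a\}\subseteq A$, create an auxiliary neighbor $b$ of $a$ by (O2), and apply (O2) to $ab$.
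\item If $v\notin A$ and $K=\{w\}$ with $w\notin A$, create an auxiliary apex $a$ at $w$ by (O1), and apply (O2) to $aw$. Reserve $a$ for the edge $vw$.
\item If $v\in A$ and $|K|\le1$, apply (O1) to the vertex of $K$, or to $r$ if $K$ is empty.
\item If $v\in A$ and $|K|=2$, then the edge $K$ lies in no other triangle of $H$, so it arose in the third case. The apex reserved for it still has neighborhood $K$, and we take it as $v$.
\end{itemize}
The resulting graph $T$ has $n$ vertices, with $3\le n\le2m+2$, and $G$ is $T$-free.

We now run a process on $G$. Each edge is \emph{black} or \emph{red}, and initially all are black. We keep a set $E$ of \emph{arcs}, which initially contains all ordered pairs $(a,w)$ of adjacent vertices. When an edge turns red, the arcs on it leave $E$. Write $A(w)=\{a:(a,w)\in E\}$. Each vertex $a$ also has a set $D(a)$, initially empty. A \emph{black neighbor} is a neighbor along a black edge. Apply the following rules as long as possible.
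\begin{enumerate}
\item[(R1)] Let $A(w)\ne\emptyset$. Let $X$ be a set of at most $n$ black neighbors of $w$, and let $Y$ be the set of vertices of $A(w)$ with no neighbor in $X$. If $|Y|\le n^2$, turn red the edges from $w$ to $X\cup Y$ and \emph{charge} them to $w$. Use $X=\emptyset$ whenever this is possible for $w$.
\item[(R2)] If $(a,w)\in E$ and $w$ has fewer than $n$ black neighbors $w'$ with $(a,w')\in E$, remove $(a,w)$ from $E$ and put $w$ in $D(a)$.
\end{enumerate}
Each application turns an edge red or removes an arc, so the process stops.

\emph{At the end, $E$ is empty.} Otherwise we embed $T$ as an induced subgraph of $G$, one vertex at a time. We maintain three conditions: all embedded edges are black; $A(w)\ne\emptyset$ for each embedded base vertex $w$; and $(a,w)\in E$ for each embedded edge between an apex $a$ and a base vertex $w$. Map $r$ to any $w$ with $A(w)\ne\emptyset$.

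For (O2) at $aw$, the failure of (R2) gives at least $n$ candidates. Each of the other embedded vertices rules out at most one, by Lemma~\ref{lem:common}(ii), so a candidate remains. For (O1) at $w$, let $X$ be the set of embedded neighbors of $w$. Since (R1) fails, more than $n^2\ge3n$ vertices of $A(w)$ have no neighbor in $X$. At most $n$ of them are already embedded. By Lemma~\ref{lem:common}(i), each embedded vertex outside $N[w]$ is adjacent to at most two of them. Again a candidate remains. Hence $G$ contains $T$, a contradiction.

\emph{Rule (R1) is applied at most three times at each $w$.} The sets $X_1$ and $X_2$ used in the first two applications are disjoint, because the edges from $w$ to $X_1$ turn red. After these applications, every vertex of $A(w)$ has a neighbor in $X_1$ and a neighbor in $X_2$. For $x_1\in X_1$ and $x_2\in X_2$, at most one vertex is adjacent to all of $w,x_1,x_2$, by Lemma~\ref{lem:common}(ii). So $|A(w)|\le n^2$, and a third application uses $X=\emptyset$ and empties $A(w)$. It follows that at most $3(n+n^2)\le4n^2$ edges are charged to each vertex.

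Consider a vertex $a$ at the end of the process. Since $E$ is empty, all its black neighbors are in $D(a)$. The graph $G[D(a)]$ has at most $4n^2|D(a)|$ red edges. It has at most $n|D(a)|$ black edges, as we see by counting each at the end that entered $D(a)$ first. So if $D(a)\ne\emptyset$, there is $w\in D(a)$ such that $B(a)=N[w]\cap D(a)$ has at most $8n^2+2n+1\le9n^2$ vertices. If $D(a)=\emptyset$, put $B(a)=\emptyset$.

The red edges, together with the edges from each $a$ to $B(a)$, can be oriented with out-degrees at most $13n^2$. The graph they form can thus be properly colored from any lists of size $26n^2+1$. In such a coloring, every neighbor of $a$ with the color of $a$ lies in $D(a)\setminus B(a)$. By Observation~\ref{obs:shield}, no vertex is exposed.
\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal F$ be a finite family of graphs that contains $C_4$ and $K_4$.
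\begin{enumerate}[(i)]
\item If no member of $\mathcal F$ is a $K_4$-free chordal graph, then star and biclique $k$-coloring are \stp-complete on $\mathcal F$-free graphs for every $k\ge2$. Otherwise, for all large $k$, every $\mathcal F$-free graph has a star and biclique $k$-coloring.
\item If no member of $\mathcal F$ is a cone forest, then star and biclique $k$-choosability are \ptp-complete on $\mathcal F$-free graphs for every $k\ge2$. Otherwise, for all large $k$, every $\mathcal F$-free graph is star and biclique $k$-choosable.
\end{enumerate}
\end{theorem}

\begin{proof}
For the completeness claims, apply Theorem~\ref{thm:main} with $h$ equal to the largest order of a member of $\mathcal F$. Its instances are $\mathcal F$-free by the remark that opens this section. The other claims follow from Theorems~\ref{thm:chi} and~\ref{thm:ch}.
\end{proof}

The two boundaries are different. The \emph{$3$-sun}, obtained from a triangle by attaching a new vertex to each edge, is chordal and $K_4$-free. It has no apex set: such a set would contain exactly one vertex of the central triangle, and the opposite edge lies in two triangles. So $\{C_4,K_4,3\text{-sun}\}$-free graphs have star colorings with boundedly many colors, while star $k$-choosability is \ptp-complete on them for every $k\ge2$.

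\section{Triangle-free graphs}\label{sec:triangle}

The star problems are trivial on $K_3$-free graphs~\cite{GST}. In contrast, the biclique problems keep their full complexity.

\begin{theorem}
For every $k\ge2$, biclique $k$-coloring is \stp-complete on $K_3$-free graphs, and hence on diamond-free graphs. Biclique $k$-choosability is \ptp-complete even on bipartite graphs.
\end{theorem}

\begin{proof}
Take the bipartite graph $F$ of Section~\ref{sec:reduction} and add an isolated vertex $s$ to one of its sides. Let $F^*$ be the bipartite complement, in which vertices on opposite sides are adjacent exactly when they were not adjacent before. It is connected, because $F$ has maximum degree at most $3$ and at least $12$ vertices on each side. The bicliques of $F^*$ are the independent sets of $F+s$ that meet both sides. Every $I_\nu$ has at least two vertices on each side. Hence the biclique system $F^*$ is a core. The resulting system $G_\psi$ is bipartite, since $p^v_1$ and $n^v_1$ are on opposite sides, and a wire is bipartite with its ends at odd distance.

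Lemma~\ref{lem:switcher}, with $J=C_4$ and $U=V(J)$, gives a biclique switcher. Next take $k$ four-cycles that share only one vertex, the center, and give label $i$ to the other three vertices of the $i$-th cycle. The critical sets are the $k$ cycles. No color of a $k$-set $S$ can be used at the center exactly when each color of $S$ fills a label class. So this is a bipartite cell, and Lemma~\ref{lem:forcer} gives a bipartite biclique forcer.

Now perform Steps 1, 3 and 4 of the proof of Theorem~\ref{thm:main} with these gadgets. Step 2 is not needed, as no vertex is active. Lemmas~\ref{lem:leaves}(ii), \ref{lem:pins} and~\ref{lem:formula} show that the reductions are correct. Both instances are amalgams of $K_3$-free graphs. The choosability instance arises from $G_\psi$ by gluing bipartite graphs at single vertices, so it is bipartite.
\end{proof}

\section{Diamond-free graphs}\label{sec:diamond}

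On diamond-free graphs, star $k$-choosability belongs to \ptwop~\cite{GST}. To prove hardness we use a theorem of Szeider~\cite{Sze}. A CNF formula is \emph{var-satisfiable} if it is satisfiable however the signs of its individual literal occurrences are chosen. Recognizing such formulas is \ptwop-complete.

\begin{theorem}
For every $k\ge2$ and $h\ge4$, star $k$-choosability is \ptwop-complete on $\{\text{diamond},K_{k+2}\}$-free graphs with no hole of length at most $h$.
\end{theorem}

\begin{proof}
Given a CNF formula without empty clauses, build a star system as follows. Each variable $x$ is a free vertex with $f=2$. Each clause $C$ has an active vertex $s_C$ with $f=1$. For each variable $x$ of $C$, there is a free neighbor $o_{C,x}$ of $s_C$ with $f=2$, and a wire from $x$ to $o_{C,x}$. To make the system connected, add a free vertex with $f=2$ adjacent to one free vertex of each component. The graph has no short cycle.

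Suppose that the formula is var-satisfiable, and take an $f$-assignment. Regard the two colors of each variable as its truth values. For each occurrence, fix a color $\beta$ in the list of $o_{C,x}$ that differs from the color of $s_C$. By Lemma~\ref{lem:wire}(i), some color of $x$ is compatible with $\beta$ along the wire. Choose the sign of the occurrence so that this color makes it true, and take a valuation that satisfies the resulting formula. Give $o_{C,x}$ the color $\beta$ if its occurrence is true, and any compatible color otherwise. This extends to a good coloring.

Conversely, fix the signs. Give the list $\{1\}$ to each $s_C$, and the list $\{1,2\}$ to each $x$ and $o_{C,x}$. Let each wire exclude $(\alpha,2)$, where $\alpha$ is the color of $x$ that makes the occurrence false. In a good coloring, each $s_C$ has a neighbor of color $2$, so each clause has a true literal. Thus the system is $f$-choosable exactly when the formula is var-satisfiable.

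Apply Step 1 of the proof of Theorem~\ref{thm:main}. Locks contain diamonds, so we replace Step 2. Let $W$ be the cone over two disjoint copies of $K_k$. These copies form a $k$-rainbow graph, so $W$ is a cell. At each active vertex $s$, glue $k-1$ copies of $W$, identifying $s$ with one terminal of each. Keep $s$ active. Set $f=k$ on $s$ and on the new centers, and $f=1$ on the other new vertices. In each copy, let $K$ be the $k$-clique of terminals that contains $s$. The old link of $s$ is a union of components of its new link. Each further component is a clique formed by $K-s$ and a center.

Suppose that the old system is $f$-choosable, and take an assignment of the new one. Give each new center a color absent from its $K-s$, and choose for $s$ a color absent from its $k-1$ centers. No new center is exposed, by Observation~\ref{obs:shield}. Any good coloring of the old system that uses the chosen colors completes a good coloring of the new one.

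Conversely, take an assignment of the old system in which $s$ has list $\{c\}$. Give a $k$-set $S\ni c$ as list to $s$ and its new centers. Use one copy of $W$ for each $d\in S\setminus\{c\}$. In it, pin $K-s$ to all the colors of $S\setminus\{d\}$ and the other clique of terminals to all the colors of $S$. By (C1), a good coloring has $\rho(s)\ne d$ for each such $d$, so $\rho(s)=c$. Each new component of the link of $s$ contains a vertex of color $c$. Hence $s$ is unexposed in the old system as well. So this step preserves $f$-choosability in both directions.

Finally, apply Lemma~\ref{lem:pins}(i) with the forcer built from $W$, and attach leaves. All active vertices have disconnected links, so Lemma~\ref{lem:leaves}(i) applies. The graph is an amalgam of complete graphs with at most $k+1$ vertices, and hence belongs to the stated class.
\end{proof}

\section{Chordal graphs}\label{sec:chordal}

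Theorem~\ref{thm:main} allows holes to be excluded up to any fixed length. When all holes are excluded, both problems drop by one level. This follows from the polynomial algorithm of Farber~\cite{Far} for finding a minimum weight maximal independent set in a chordal graph with weights $0$ and $1$. In particular, one can decide in polynomial time whether a given vertex set of a chordal graph contains a maximal independent set of the graph; see also~\cite{CFKMS}.

\begin{theorem}
Let $k\ge2$. On chordal graphs, star $k$-coloring is NP-complete and star $k$-choosability is \ptwop-complete. On chordal $K_{k+2}$-free graphs, both problems can be solved in linear time.
\end{theorem}

\begin{proof}
Hardness holds already for split graphs~\cite{GST}. For membership it suffices to check a given coloring in polynomial time. The maximal stars with two vertices are the pairs of twins. For a non-isolated vertex $v$, consider the non-universal vertices of its link that have the color of $v$. They contain a maximal independent set of the link exactly when $v$ is the center of a monochromatic maximal star with at least three vertices. Links are chordal, so Farber's algorithm tests this.

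A chordal $K_{k+2}$-free graph has a tree decomposition with bags of size at most $k+1$, computable in linear time. By Courcelle's theorem~\cite{Cou}, every fixed monadic second-order property can be decided on these graphs in linear time. Star $k$-colorability is such a property. So is star $k$-choosability, provided that the lists can be restricted to a fixed set of colors. We show that they can, following the treatment of ordinary choosability in~\cite{Fel}.

Let $L$ be a $k$-assignment. A \emph{region} is a color $c$ together with a component of the subgraph induced by the vertices whose lists contain $c$. The bags that meet a region form a subtree, and each bag meets at most $k(k+1)$ regions. Proceeding greedily from a root, we can therefore name the regions with elements of $[k(k+1)]$ so that regions meeting a common bag have different names. Let $L'(v)$ consist of the names of the $k$ regions that contain $v$. An $L$-coloring and an $L'$-coloring both amount to choosing a region at each vertex. In both cases, an edge is monochromatic exactly when its ends choose the same region. Stars are connected, so a star $L$-coloring exists if and only if a star $L'$-coloring does.
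\end{proof}

\section{Further remarks and open problems}

Theorem~\ref{thm:dichotomy} tells when the problems are hard for all $k$ and when they are trivial for large $k$. In the second case it does not determine the complexity for small $k$.

\begin{openproblem}
For which $K_4$-free chordal graphs $H$ is star $2$-coloring \stp-complete on $\{H,C_4,K_4\}$-free graphs?
\end{openproblem}

Our switchers and locks use the exact number of available colors, so the reductions give no gap in the number of colors needed.

\begin{openproblem}
Is it \stp-hard, for every $k\ge3$, to distinguish the $\{C_4,K_4\}$-free graphs that have a star $2$-coloring from those that have no star $k$-coloring?
\end{openproblem}

\begin{thebibliography}{99}\small

\bibitem{BEL} S.~A. Burr, P.~Erd\H{o}s, and L.~Lov\'asz. On graphs of Ramsey type. \emph{Ars Combin.} 1 (1976), 167--190.

\bibitem{CFKMS} K.~Casel, H.~Fernau, M.~Khosravian Ghadikolaei, J.~Monnot, and F.~Sikora. Extension of vertex cover and independent set in some classes of graphs and generalizations. arXiv:1810.04629.

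\bibitem{Cou} B.~Courcelle. The monadic second-order logic of graphs. I. Recognizable sets of finite graphs. \emph{Inform. and Comput.} 85 (1990), 12--75.

\bibitem{Des} B.~Descartes. Solution to advanced problem 4526. \emph{Amer. Math. Monthly} 61 (1954), 352.

\bibitem{EHK} T.~Emden-Weinert, S.~Hougardy, and B.~Kreuter. Uniquely colourable graphs and the hardness of colouring graphs of large girth. \emph{Combin. Probab. Comput.} 7 (1998), 375--386.

\bibitem{EH} P.~Erd\H{o}s and A.~Hajnal. On chromatic number of graphs and set-systems. \emph{Acta Math. Acad. Sci. Hungar.} 17 (1966), 61--99.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe} 12 (1963), 251--257.

\bibitem{Far} M.~Farber. Independent domination in chordal graphs. \emph{Oper. Res. Lett.} 1 (1982), 134--138.

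\bibitem{Fel} M.~R. Fellows, F.~V. Fomin, D.~Lokshtanov, F.~Rosamond, S.~Saurabh, S.~Szeider, and C.~Thomassen. On the complexity of some colorful problems parameterized by treewidth. \emph{Inform. and Comput.} 209 (2011), 143--153.

\bibitem{GST} M.~Groshaus, F.~J. Soulignac, and P.~Terlisky. The star and biclique coloring and choosability problems. \emph{J. Graph Algorithms Appl.} 18 (2014), 347--383. arXiv:1210.7269.

\bibitem{MDMF} H.~B. Mac\^edo Filho, S.~Dantas, R.~C.~S. Machado, and C.~M.~H. de Figueiredo. Biclique-colouring verification complexity and biclique-colouring power graphs. \emph{Discrete Appl. Math.} 192 (2015), 65--76. arXiv:1203.2543.

\bibitem{MMF} H.~B. Mac\^edo Filho, R.~C.~S. Machado, and C.~M.~H. de Figueiredo. Efficient algorithms for clique-colouring and biclique-colouring unichord-free graphs. \emph{Algorithmica} 77 (2017), 786--814.

\bibitem{Marx} D.~Marx. Complexity of clique coloring and related problems. \emph{Theoret. Comput. Sci.} 412 (2011), 3487--3500.

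\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl. A short proof of the existence of highly chromatic hypergraphs without short cycles. \emph{J. Combin. Theory Ser. B} 27 (1979), 225--227.

\bibitem{Sto} L.~J. Stockmeyer. The polynomial-time hierarchy. \emph{Theoret. Comput. Sci.} 3 (1976), 1--22.

\bibitem{Sze} S.~Szeider. Generalizations of matched CNF formulas. \emph{Ann. Math. Artif. Intell.} 43 (2005), 223--238.

\end{thebibliography}

\end{document}
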